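\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Sym}{Sym}
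\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title[Length one flops in higher dimensions]{The classification of semismall length one flops in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth threefold flops of length one are the Atiyah flop and Reid's pagodas. We extend this classification to every dimension by determining all isolated singularities that have a semismall crepant resolution with smooth scheme-theoretic fibre.

The centre is a projective space or a quadric, and the singularity belongs to one of four explicit series, with exactly one exception. The exception is a flop of smooth sixfolds along a quadric threefold whose conormal bundle is not ample. We construct a noncommutative algebra derived equivalent to both sides of each smooth flop in the list, and deduce the Bondal--Orlov conjecture for all of these singularities.
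\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Katz and Morrison \cite{KM} sorted simple threefold flops into six classes by their length, and Karmazyn \cite{Kar} encoded each class in a noncommutative algebra. The classification in dimension three has now been completed by Brown and Wemyss \cite{BW}. Much less is known in higher dimensions. The existing classifications of flops assume a symplectic form \cite{CMS,WW}, or assume that the flop is resolved by one smooth blow up on each side \cite{Li,Kan}. Neither hypothesis allows for the analogue of Reid's pagodas, which make up the first of the six classes.

In this paper we classify the flopping contractions of length one in every dimension, for isolated singularities whose centre is smooth and has at most half the dimension of the variety. We do not assume that the other side of the flop is smooth, and it is not always. We then use noncommutative algebras to show that whenever it is smooth the two sides are derived equivalent.

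We work over $\C$. The rest of the introduction states the results and compares them with earlier work.

\subsection*{Length one flops}
A simple threefold flopping contraction has length one when its scheme-theoretic fibre is a reduced $\PP^1$. Equivalently, the conormal bundle of this curve is nef. These contractions were classified by Reid.

\begin{theorem}[{\cite[Section 5]{Reid}}]
Locally, a simple threefold flopping contraction of length one is a small resolution of $uv=z^2-t^{2k}$ for some $k\ge 1$. The normal bundle is $\cO(-1)^{2}$ if $k=1$ and $\cO(-2)\oplus\cO$ otherwise.
\end{theorem}

We consider the following higher dimensional version of this setting.

\begin{assumption}\label{ass}
Let $\pi\colon Y\to X$ be a projective birational morphism from a smooth $n$-fold to a normal affine variety, with $K_Y$ numerically $\pi$-trivial. We suppose that
\begin{enumerate}
\item the exceptional locus of $\pi$ is the preimage of a point $p$, and with its reduced structure it is a smooth variety $S$ of dimension $m$, where $2\le m\le n/2$, and
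\item the dual $E=N^\vee$ of the normal bundle $N$ of $S$ in $Y$ is nef.
\end{enumerate}
\end{assumption}

We call $S$ the \emph{centre}. The inequality $m\le n/2$ says that $\pi$ is semismall. Condition (2) holds when $\pi$ has \emph{length one}, meaning that $S$ is the scheme-theoretic fibre over $p$, because then $E$ is generated by the functions vanishing at $p$. Two contractions are \emph{locally isomorphic} if they become isomorphic after completing at $p$.

\begin{theorem}[Proof in Section \ref{sec:proof}]\label{thm:main}(Length One Classification)
A contraction satisfying Assumption \ref{ass} is locally isomorphic to one in the following list, and every entry in the list occurs and has length one.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{Type}&n&S&N&\text{Equation}\\ \hline
\mathrm{I}_1&2m+1&\PP^m&\cO(-1)^{m+1}&\sum_{i=0}^m x_iy_i=t\\
\mathrm{I}_k,\ k\ge2&2m+1&\PP^m&\Omega_{\PP^m}\oplus\cO&\sum_{i=0}^m x_iy_i=t^k\\
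\mathrm{II}&2m&\PP^m&\Omega_{\PP^m}&\sum_{i=0}^m x_iy_i=0\\
\mathrm{III}&2m&\PP^m&\cO(-1)^{m-1}\oplus\cO(-2)&\text{none}\\
\mathrm{IV}&2m&Q^m&\cO(-1)^m&\sum_{i=0}^{m+1}x_i^2=0\\
\mathrm{V}&6&Q^3&\cS\oplus\cO(-2)&x\wedge z=v^2
\end{array}
\]
\end{theorem}

Here $Q^m$ is the smooth quadric, with $\cO(1)$ its hyperplane bundle, and $\cS$ is the rank two spinor bundle on $Q^3$ with determinant $\cO(-1)$. In types I--IV the variety $Y$ is the quotient by $\C^*$ of the locus where $x\neq0$ and the equation holds, and $X$ is the affine quotient. The $x_i$ have weight $1$, the $y_i$ have weight $-1$ and $t$ has weight $0$. Type III has variables $x_0,\dots,x_m,y_1,\dots,y_{m-1}$ and one more variable of weight $-2$, and type IV has variables $x_0,\dots,x_{m+1},y_1,\dots,y_m$. Type V is described below.

In particular, in odd dimensions the answer is the same as Reid's: there is the standard flop $\mathrm{I}_1$, and all others are pulled back from it by $t\mapsto t^k$. Type II is the Mukai flop, which is a fibre of the same function $t$, as in \cite{Kaw02,LLW}. Type III is toric, and for $m=2$ it is Matsuki's example of a smooth fourfold with a singular flop \cite[14-2-8]{Mat}.

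When $E$ is ample the possible pairs $(S,E)$ are known from the solution of Mukai's conjectures by Fujita, Peternell, and Ye and Zhang \cite{Fuj,Pet,YZ}, and they give types $\mathrm{I}_1$, II, III and IV. The flops studied by Li \cite{Li} and Kanemitsu \cite{Kan} have ample conormal bundle. The work in Theorem \ref{thm:main} is to control the contractions for which $E$ is not ample. For these, some curves in $S$ move off $S$ to first order and are held in place only by higher order terms.

\subsection*{A sporadic sixfold flop}
Let $V$ be a four dimensional symplectic vector space and let $W$ be the five dimensional summand of $\Lambda^2V$. The quadric $Q^3\subset\PP(W)$ parametrises Lagrangian planes in $V$, and $\cS$ is the tautological bundle. There is an equivariant isomorphism $\Sym^2V\cong\Lambda^2W$, so the equation $x\wedge z=v^2$ makes sense for $x,z\in W$ and $v\in V$.

\begin{theorem}[Proof in Section \ref{sec:sporadic}]\label{thm:sporadic}
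The variety
\[
Y=\{([x],v,x\otimes z)\ :\ x\wedge z=v^2\}\subset Q^3\times V\times(W\otimes W)
\]
is a smooth sixfold with trivial canonical bundle. Forgetting $[x]$ defines a length one contraction with centre $Q^3$ and normal bundle $\cS\oplus\cO(-2)$. Its flop is smooth, and is obtained by exchanging $x$ and $z$.
\end{theorem}

This is type V. We have not found this flop in the literature; as its conormal bundle is not ample, it is not one of the flops in \cite{Kan}. The proof of Theorem \ref{thm:main} explains why it is unique: $Q^3$ is the only quadric of dimension at least three that contains no plane.

\subsection*{Length one flops and noncommutative algebras}
Bondal and Orlov conjectured that flops induce derived equivalences, and proved this for the standard flops and for threefold flops of length one \cite{BO}. Bridgeland \cite{Br} proved it for all smooth threefolds, and Van den Bergh \cite{VdB} showed that both sides of such a flop are derived equivalent to one noncommutative algebra. The classification allows us to do the same here.

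\begin{theorem}[Proof in Section \ref{sec:algebras}]\label{thm:derived}
Let $\pi\colon Y\to X$ satisfy Assumption \ref{ass}, and let $R$ be the completed local ring of $X$ at $p$. Any two projective crepant resolutions $Y_1,Y_2$ of $\Spec R$ carry tilting bundles with the same endomorphism algebra $A$. In particular,
\[
D^b(\coh Y_1)\cong D^b(\mathrm{mod}\text{-}A)\cong D^b(\coh Y_2).
\]
\end{theorem}

The equivalence for the Mukai flop is due to Kawamata and Namikawa \cite{Kaw02,Nam}, and the tilting bundles in types I--IV are of a familiar kind. The new case is type V.

\begin{remark}
We do not know whether Assumption \ref{ass}(2) follows from Assumption \ref{ass}(1); that is, whether there are analogues of the flops of lengths $2$ to $6$ with $m\ge2$. We also say nothing about singular centres, or about the Bondal--Orlov conjecture in general.
\end{remark}

\section{Centres and their lines}

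Throughout Sections 2 and 3 we fix a contraction satisfying Assumption \ref{ass}, and write $c=n-m$ for the rank of $E$. By adjunction $\det E\equiv-K_S$. As $X$ is affine, every complete curve in $Y$ lies in $S$. We use this fact repeatedly.

\subsection{Blowing up the centre}
Let $\widetilde Y$ be the blow up of $Y$ along $S$. Its exceptional divisor $P$ is the bundle of lines in $N$, and we put $\xi=\cO_{\widetilde Y}(-P)$.

\begin{lemma}\label{lem:blowup}
\begin{enumerate}
\item There is a projective birational morphism $\varphi\colon\widetilde Y\to\widetilde X$ contracting exactly the complete curves of degree zero for $\xi$.
\item The class $-K_P\equiv c\,\xi|_P$ is nef and big. Hence $H^i(S,\Sym^kE\otimes L)=0$ for $i>0$, $k\ge0$ and every nef line bundle $L$.
\item The fibre product $P\times_{\widetilde X}P$ has dimension at most $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
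The line bundle $\xi$ is nef over $X$ and $-K_{\widetilde Y}\equiv(c-1)\xi$. The relative basepoint free theorem \cite[3-1-1]{KMM} gives $\varphi$, with $\widetilde X$ normal, and shows that $\xi$ descends to $\widetilde X$. So $P$ is the pullback of a Cartier divisor $\overline P\subset\widetilde X$, and $\varphi$ is an isomorphism away from $\overline P$. As $P\to\overline P$ is surjective and $\dim\overline P=n-1$, the class $\xi|_P$ is big. Part (2) follows from adjunction and Kawamata--Viehweg vanishing on $P$.

For (3), let $t$ be a local equation of $\overline P$. The function $t\circ\varphi$ is smooth along $P$, so its sheaf of nearby cycles is $\mathbb{Q}_P$. Nearby cycles commute with proper pushforward, and after a shift by $-1$ they preserve perversity \cite[4.2.11, 5.2.21]{Dim}. Since $\widetilde X\setminus\overline P$ is smooth, the complex $\bR\varphi_*\mathbb{Q}_P[n-1]$ is perverse. The points of $\overline P$ with fibre of dimension $f$ lie in the support of $R^{2f}\varphi_*\mathbb{Q}_P$, so they form a set of dimension at most $n-1-2f$.
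\end{proof}

\subsection{The centre}
We identify the centre by deforming rational curves, in the manner of Kawamata's classification of smooth fourfold flips \cite{Kaw89}.

\begin{proposition}\label{prop:centre}
Either $S\cong\PP^m$ and $n\in\{2m,2m+1\}$, or $S\cong Q^m$ and $n=2m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:blowup}(2) and the cone theorem, the cone of curves of $P$ is generated by finitely many rational curves, and so the same holds for $S$. On an extremal ray of $S$ choose a rational curve of least degree. Every component of $\mathrm{Hom}(\PP^1,Y)$ through this curve has dimension at least $n$ and consists of maps to $S$. So the curve belongs to an unsplit family $\mathcal F$ of rational curves on $S$ with $\dim\mathcal F\ge n-3$.

Let $Z$ be the locus swept out by $\mathcal F$, and $Z_x$ the locus swept out by the members through a general point $x\in Z$. Then $\dim\mathcal F=\dim Z+\dim Z_x-2$, and every curve in $Z_x$ lies on the chosen ray \cite[IV.2.5, II.4.21]{Kol}. As $n\ge2m$, it follows that $Z=S$ and $\dim Z_x\ge m-1$.

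Suppose that there are two extremal rays. Their loci $Z_x$ meet in dimension at least $m-2$ and have no curve in common, so $m=2$, both loci are curves, and $n=4$. Every extremal ray is spanned by a moving curve, so $S$ has no curve of negative self-intersection. As $S$ is ruled and $H^1(\cO_S)=0$, we get $S\cong\PP^1\times\PP^1=Q^2$.

Otherwise $S$ is Fano of Picard rank one. A general member $\ell$ of $\mathcal F$ is free, so $-K_S\cdot\ell=\dim\mathcal F-m+3\ge c\ge m$. By the choice of $\mathcal F$, all rational curves on $S$ have anticanonical degree at least $c$. A Fano $m$-fold all of whose rational curves have anticanonical degree at least $m$ is $\PP^m$ or $Q^m$, by the theorem of Dedieu and H\"oring \cite{DH}, which extends \cite{CMS,Miy}. Lines have degree $m+1$ and $m$ respectively, and this bounds $c$.
\end{proof}

\subsection{Lines on the centre}\label{sec:lines}
Let $B$ be the variety of lines on $S$, or one of its two components if $S=Q^2$. Let $u\colon\cU\to B$ be the universal line and $e\colon\cU\to S$ the evaluation map. We omit $e^*$ from the notation where this is harmless. There are two cases:
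\begin{itemize}
\item the \emph{expected case} $\dim B=n-3$, where $(S,n)$ is $(\PP^m,2m+1)$ or $(Q^m,2m)$;
\item the \emph{excess case} $\dim B=n-2$, where $(S,n)=(\PP^m,2m)$.
\end{itemize}
The complex $\bR u_*N$ is locally a map between two free modules, and has rank $n-3-\dim B$. Let $\cK$ be the cokernel of the transposed map. It is characterised by
\[
\mathcal{H}om(\cK,\cA)=u_*(N\otimes u^*\cA)
\]
for coherent $\cA$, and it commutes with base change. Its fibre at a line $\ell$ has dimension $r(\ell):=h^0(N|_\ell)$.

As $E$ is nef, a nonzero section of $N|_\ell$ vanishes nowhere. It therefore defines a curve in $P$ that maps isomorphically to $\ell$ and has degree zero for $\xi$. We call such a curve a \emph{lift}. Lifts are parametrised by the scheme $\PP(\cK)$ of rank one quotients of $\cK$.

\begin{lemma}\label{lem:r}
We have $\dim\PP(\cK)\le n-3$. So a general line has $r(\ell)\le1$ in the expected case, and $r(\ell)=0$ in the excess case.
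\end{lemma}

\begin{proof}
A lift is contracted by $\varphi$ and is determined by any two of its points. So $\dim\PP(\cK)+2\le n-1$ by Lemma \ref{lem:blowup}(3).
\end{proof}

Put $\cM=(R^1u_*N)^\vee=u_*(E\otimes\omega_u)$. If $S\neq Q^2,Q^3$, a \emph{test curve} is a curve $C\subset B$ formed by the lines that pass through a point $x$ and lie in a plane contained in $S$. If $S=Q^3$, it is the curve formed by all lines through $x$. Test curves are the Schubert curves of the homogeneous space $B$, so a line bundle of degree zero on all of them is trivial.

\begin{lemma}\label{lem:test}
Suppose that $S\ne Q^2$ and that $\cM$ has rank one. Then $\cM\cdot C\le1$ for every test curve $C$ if $S\neq Q^3$, and $\cM\cdot C\le2$ if $S=Q^3$.
\end{lemma}

\begin{proof}
We may assume that $C$ passes through a general line. The point $x$ defines a section $\sigma$ of the ruled surface $u^{-1}(C)$. It has self-intersection $-1$, or $-2$ if $S=Q^3$. The map $u^*\cM\otimes\omega_u^{-1}\to E$ is nonzero on $\sigma$ for general $x$, and $E$ is trivial on $\sigma$. So $\cM\cdot C\le\omega_u\cdot\sigma=-\sigma^2$.
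\end{proof}

Finally we recall a standard fact, see \cite[I.2.15]{Kol} and \cite{BF}.

\begin{remark}\label{rem:lci}
Let $\bH$ be an open subscheme of the Hilbert scheme of a smooth variety, parametrising smooth rational curves. Let $u$ be the universal curve and $\mathcal N$ its normal bundle. Locally $\bH$ is cut out by $h^1(\mathcal N|_\ell)$ equations in a smooth scheme of dimension $h^0(\mathcal N|_\ell)$. If $\dim\bH\le\chi(\mathcal N|_\ell)$ then $\bH$ is a local complete intersection of pure dimension $\chi(\mathcal N|_\ell)$. Its obstruction theory $(\bR u_*\mathcal N)^\vee$ is then its cotangent complex, so $\omega_{\bH}=(\det\bR u_*\mathcal N)^{-1}$.
\end{remark}

\section{Classification of the normal bundles}

No curve can leave $S$, so the Hilbert schemes of lines and of lifts are projective. In this section we apply duality on these schemes to restrict their nilpotents, and this determines $N$.

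\subsection{The expected case}

\begin{proposition}\label{prop:expected}
In the expected case $(S,N)$ is one of
\[
(\PP^m,\cO(-1)^{m+1}),\quad(\PP^m,\Omega_{\PP^m}\oplus\cO),\quad(Q^m,\cO(-1)^m),\quad(Q^3,\cS\oplus\cO(-2)).
\]
\end{proposition}

\begin{proof}
Let $\bH$ be the connected component of the Hilbert scheme of $Y$ containing $B$, and let $\cJ$ be its nilradical. Then $\bH_{\mathrm{red}}=B$, so $\bH$ is a local complete intersection by Remark \ref{rem:lci}. The normal bundle of a line in $S$ has no first cohomology. So the sequence $0\to N_{\ell/S}\to N_{\ell/Y}\to N|_\ell\to0$ gives
\begin{equation}\label{eq:socle}
\cJ/\cJ^2=\cK\qquad\text{and}\qquad\Ann\cJ=\omega_B\otimes\omega_{\bH}^{-1}=\det\bR u_*N.
\end{equation}
On a line, $E$ has rank and degree both equal to $c$.

Suppose that $r=0$ on a general line, in both rulings if $S=Q^2$. Then $\bH$ is generically reduced and Cohen--Macaulay, so it is reduced and $\cK=0$. Thus $E(-1)$ is trivial on every line, and so is trivial. This is \cite[Proposition 1.2]{AW} in Picard rank one, and is immediate for $Q^2$.

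By Lemma \ref{lem:r} we may now suppose that $r=1$ on a general line $\ell$. Then $E|_\ell=\cO\oplus\cO(1)^{c-2}\oplus\cO(2)$, so $\cM$ and $\cL:=(u_*N)^\vee=\cK^{\vee\vee}$ are line bundles. We have
\[
\det\bR u_*N=\cL^{-1}\otimes\cM(-D),
\]
where $D$ is the effective divisor defined by the torsion of $R^1u_*N$. Its support is the divisorial part of the locus $\{r\ge2\}$.

\emph{Step 1: an inequality.} Let $\mu\ge2$ be the multiplicity of $\bH$. Locally, choose a retraction $\bH\to B$. It makes $\cO_{\bH}$ a free $\cO_B$-algebra of rank $\mu$. The fibre over $\ell$ is a Gorenstein local algebra of length $\mu$ and embedding dimension $r(\ell)$. The ideals $\cJ$ and $\Ann\cJ$ are direct summands, and they specialise to its maximal ideal and its socle. So $\cJ^\mu=0$, and by \eqref{eq:socle} multiplication defines a map
\begin{equation}\label{eq:tau}
\tau\colon\cK^{\otimes(\mu-1)}\longrightarrow\cL^{-1}\otimes\cM(-D).
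\end{equation}
In a local algebra of length $\mu$, the $(\mu-1)$st power of the maximal ideal is nonzero exactly when the embedding dimension is one. So $\tau$ vanishes at $\ell$ exactly when $r(\ell)\ge2$. In particular $\tau\ne0$, so $\cM\otimes\cL^{-\mu}$ is effective. As $B$ is homogeneous, it follows that
\begin{equation}\label{eq:ineq}
\mu\,\cL\cdot C\le\cM\cdot C
\end{equation}
for every curve $C\subset B$.

\emph{Step 2: $\cL$ is trivial unless $S=Q^3$.} The natural map $E\to u^*\cL$ is surjective over a general line. Restricting it to the section $\sigma$ in Lemma \ref{lem:test} shows that $\cL\cdot C\ge0$ for test curves. If $S\neq Q^2,Q^3$, then \eqref{eq:ineq} and Lemma \ref{lem:test} force $\cL\cdot C=0$. If $S=Q^2$ then $B=\PP^1$, and $\deg\cL\ge0$ because $E$ is nef on the other ruling. Here $E=N\otimes\omega_S^{-1}$, so $\deg\cM=2-\deg\cL$, and \eqref{eq:ineq} again forces $\deg\cL=0$. If $S=Q^3$, then either $\cL$ is trivial or
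\begin{equation}\label{eq:exception}
\cL\cdot C=1,\qquad\cM\cdot C=2,\qquad\mu=2.
\end{equation}

\emph{Step 3: the case that $\cL$ is trivial.} Here $H^0(S,N)=H^0(B,\cL^{-1})\neq0$. As $E$ is nef, a nonzero section vanishes nowhere. It defines a copy of $S$ in $P$ that is contracted by $\varphi$, so $2m\le n-1$ by Lemma \ref{lem:blowup}(3). Hence $S=\PP^m$. The section also gives a surjection $\cK\to\cO_B$ and an exact sequence of vector bundles
\[
0\to E'\to E\to\cO\to0.
\]
The map $\tau$ now factors through a section of $\cM(-D)$. So $\{r\ge2\}$ is the support of the zero divisor $D'$ of this section, and therefore also the support of $D$. But $(D+D')\cdot C=\cM\cdot C\le1$. It follows that $D=D'=0$, that $\cM$ is trivial, and that $r=1$ on every line.

Thus $E'$ has splitting type $(1,\dots,1,2)$ on every line. A uniform bundle of rank $m$ on $\PP^m$ is split or is a twist of $T_{\PP^m}$ or $\Omega_{\PP^m}$ \cite{EHS}. So $E'$ is $T_{\PP^m}$ or $\cO(1)^{m-1}\oplus\cO(2)$. The latter would give $\cM\cdot C=1$. Hence $E'=T_{\PP^m}$, and the sequence splits because $H^1(T_{\PP^m})=0$.

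\emph{Step 4: the case \eqref{eq:exception}.} Here $B=\PP(V)$, the test curves are the lines $\PP(\cS_x)$, and $\cL=\cO_{\PP(V)}(1)$. As $\mu=2$, every line has $r=1$, so $E$ has splitting type $(0,1,2)$ on every line. Hence $u^*\cM\otimes\omega_u^{-1}$ is a subbundle of $e^*E$, and the quotient surjects onto $u^*\cL$. By \eqref{eq:exception} this subbundle has degree zero on the fibres of $e$. So it is constant along them and descends to a subbundle $\cO(2)\subset E$. On each fibre of $e$, the surjection $e^*(E/\cO(2))\to u^*\cL$ is the evaluation map $\cO^2\to\cO(1)$. So $E/\cO(2)\cong e_*u^*\cL=\cS^\vee$. The extension splits, as $H^1(\cS^\vee(1))=0$ by Lemma \ref{lem:bott}.
\end{proof}

\subsection{The excess case}
The Hilbert scheme of lines no longer has the expected dimension, so we use the Hilbert scheme of lifts instead.

\begin{proposition}\label{prop:excess}
In the excess case $N$ is $\Omega_{\PP^m}$ or $\cO(-1)^{m-1}\oplus\cO(-2)$.
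\end{proposition}

\begin{proof}
The bundle $E$ has rank $m$ and degree $m+1$. It suffices to show that $\cK=0$, for then $E$ is uniform of type $(1,\dots,1,2)$ and \cite{EHS} applies. Suppose that the support $Z$ of $\cK$ is not empty.

By Lemma \ref{lem:r}, the complex $\bR u_*N$ is locally an injective map $\cO^a\to\cO^{a+1}$. It drops rank along $Z$, so every component of $Z$ has codimension one or two. Let $D$ be the divisor defined by the torsion of $R^1u_*N$. Its support is the divisorial part of $Z$, and its equation annihilates $\cK$ outside a set of codimension two. Write $h$ for the Pl\"ucker class of $B$, and put $D\equiv d\,h$ and $\det\bR u_*N\equiv\delta\,h$. As $\det\bR u_*N=\cM(-D)$, Lemma \ref{lem:test} gives
\begin{equation}\label{eq:delta}
\delta\le1-d.
\end{equation}

\emph{Step 1: the Hilbert scheme of lifts.} Every complete curve in $\widetilde Y$ lies in $P$, so a small deformation of a lift is a lift. Let $\widetilde\bH$ be the corresponding open subscheme of the Hilbert scheme of $\widetilde Y$. On the universal curve, $\xi$ is the pullback of a line bundle $\lambda$ on $\widetilde\bH$. The equation of $P$ gives a map $\lambda\to\cO$, and its image $\mathfrak t$ is the ideal of the subscheme of curves contained in $P$. This subscheme is $\PP(\cK)$, on which $\lambda=\cO(1)$, and $\mathfrak t$ is nilpotent.

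So $\widetilde\bH$ is projective, and it has dimension at most $n-3$ by Lemma \ref{lem:r}. Lifts have degree zero for $K_{\widetilde Y}$, so $\widetilde\bH$ is a local complete intersection of pure dimension $n-3$ by Remark \ref{rem:lci}. The normal bundle of a lift has a filtration with pieces $N_{\ell/S}$, $T_{P/S}=(N\otimes\xi)/\cO$ and $\xi^{-1}$. As $\bR u_*N$ has rank $-1$, we find
\begin{equation}\label{eq:omega}
\omega_{\widetilde\bH}\equiv K_B-\delta h+2\lambda.
\end{equation}
By Lemma \ref{lem:blowup}(2), the line bundle $\cO_S(1)$ and its sections extend to every infinitesimal neighbourhood of $S$ in $Y$. These neighbourhoods therefore retract onto $S$, and the projection $\PP(\cK)\to B$ extends to a morphism $g\colon\widetilde\bH\to B$.

\emph{Step 2: cutting down to a curve.} If $d>0$, let $\Pi\subset B$ be the plane formed by the lines in a general plane $\Lambda\subset S$. If $d=0$ then $Z$ has codimension two, and we let $\Pi$ be a general Schubert plane in a class that has nonzero intersection with $Z$. In both cases $\Pi$ meets $Z$. By Kleiman's transversality theorem $\Gamma:=g^{-1}(\Pi)$ has pure dimension one, so it is a projective Gorenstein curve. By \eqref{eq:omega} and adjunction, $\omega_\Gamma\equiv-(3+\delta)h+2\lambda$. Riemann--Roch and duality give
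\begin{equation}\label{eq:RR}
\chi(\Gamma,\lambda)=\lambda\cdot\Gamma-\tfrac12\,\omega_\Gamma\cdot\Gamma=\tfrac12(3+\delta)\,h\cdot\Gamma.
\end{equation}

\emph{Step 3: a lower bound.} Filter $\lambda|_\Gamma$ by powers of $\mathfrak t$. The pieces are sheaves $\cO_{\Gamma_j}(j+1)$ for $j\ge0$, where each $\Gamma_j$ is a closed subscheme of $\Gamma_0=\PP(\cK|_\Pi)$. As $\Gamma$ is a curve, $r\le2$ on $\Pi$, so locally over $\Pi$ each $\Gamma_j$ lies in $\PP^1\times\Pi$. Hence the pieces have no higher direct images. Writing $\cG_j$ for their direct images on $\Pi$, we have
\[
\chi(\Gamma,\lambda)=\sum_j\chi(\cG_j)\qquad\text{and}\qquad h\cdot\Gamma=\sum_j\deg\cG_j,
\]
where $\deg$ is the degree of the associated one dimensional cycle.

If $d=0$, the $\cG_j$ have finite length and $\cG_0\neq0$. Then $\chi(\Gamma,\lambda)>0$ and $h\cdot\Gamma=0$, which contradicts \eqref{eq:RR}.

Suppose that $d>0$. Neither $N$ nor $N(-1)$ has a section on $\Lambda$, since they have none on a general line. The universal line over $\Pi$ is a divisor of type $(1,1)$ in $\Lambda\times\Pi$. So for coherent $\cA$ on $\Pi$ there is a natural inclusion
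\[
u_*(N\otimes u^*\cA)\subset H^1(\Lambda,N(-1))\otimes\cA(-1).
\]
This says that $\cK|_\Pi$ is a quotient of a sum of copies of $\cO_\Pi(1)$. Outside finitely many points of $\Pi$, the map $\Gamma_0\to\Pi$ is a closed immersion into the plane curve $D\cap\Pi$ of degree $d$. So $\cG_j$ contains, with finite colength, a quotient of a sum of copies of $\cO_{D\cap\Pi}(j+1)$.

The structure sheaf of any plane curve of degree $d$ has $\chi/\deg=(3-d)/2$. It is semistable, because this ratio is larger for proper subcurves. Therefore $\chi(\cG_j)\ge\frac12(5-d)\deg\cG_j$ for all $j$, and
\[
\chi(\Gamma,\lambda)\ge\tfrac12(5-d)\,h\cdot\Gamma.
\]
On the other hand, \eqref{eq:delta} and \eqref{eq:RR} give $\chi(\Gamma,\lambda)\le\frac12(4-d)\,h\cdot\Gamma$. As $h\cdot\Gamma>0$, this is a contradiction.
\end{proof}

\section{Explicit realisations of the flops}

It remains to pass from the normal bundle to the contraction. The models of types I--IV are smooth with trivial canonical bundle, and their scheme-theoretic fibres and normal bundles can be read off from their equations. We first construct the model of type V.

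\subsection{The sporadic flop}\label{sec:sporadic}
For nonzero $v\in V$, the Lagrangian planes containing $v$ form a line $\ell_v=\PP(v\wedge v^\perp)$ on $Q^3$. The tensor $v^2\in\Lambda^2W$ is a Pl\"ucker vector of this line, as can be checked on a highest weight vector. So for $[x]\in Q^3$ we have $v^2\in x\wedge W$ if and only if $v\in\cS_x$. Antisymmetrisation $x\otimes z\mapsto x\wedge z$ gives an exact sequence of bundles on $Q^3$,
\begin{equation}\label{eq:euler}
0\to\cO(-2)\to W\otimes\cO(-1)\xrightarrow{\ \wedge\ }\cT\to0,
\end{equation}
where $\cT\subset\Lambda^2W\otimes\cO$ has fibres $x\wedge W$.

\begin{proof}[Proof of Theorem \ref{thm:sporadic}]
By \eqref{eq:euler}, $Y$ is a torsor under $\cO(-2)$ over the total space of $\cS$. So it is a smooth closed subvariety of $Q^3\times V\times(W\otimes W)$ of dimension six, with canonical bundle $\cO(-3+1+2)=\cO$.

Write $b=x\otimes z$. Let $X$ be the normalisation of the image of $Y$ under the projective morphism $(v,b)$, and let $\pi\colon Y\to X$ be the induced map. Where $b\neq0$, the point $[x]$ is a regular function of $b$. If $b=0$ then $v=0$. So the exceptional locus of $\pi$ is the scheme-theoretic fibre $\{v=b=0\}\cong Q^3$. Linearising the equation shows that its normal bundle is $\cS\oplus\cO(-2)$.

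Suppose that $b\neq0$. If $v\neq0$ then $[z]\in\ell_v$, and if $v=0$ then $[z]=[x]$. In both cases $[z]\in Q^3$. Hence
\[
\iota(v,x\otimes z)=(\sqrt{-1}\,v,\ z\otimes x)
\]
defines an automorphism of $X$. On $Y^\circ=Y\setminus Q^3$, the tensor $b$ trivialises the product of the line bundles spanned by $x$ and by $z$. So $\iota^*\cO(1)\cong\cO(-1)$ on $Y^\circ$, and $\iota\circ\pi\colon Y\to X$ is the flop of $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Propositions \ref{prop:centre}, \ref{prop:expected} and \ref{prop:excess}, the pair $(S,N)$ appears in the table. Let $I$ be the ideal of $S$ and $\widehat Y$ the formal completion of $Y$ along $S$. By the theorem on formal functions and Grothendieck's existence theorem, it suffices to identify $\widehat Y$ with the completion of a model. Sections of a bundle $F$ on $\widehat Y$ are lifted order by order, with obstructions in $H^1(S,F\otimes\Sym^kE)$.

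\emph{Types I--IV.} By Lemma \ref{lem:blowup}(2), the line bundle $\cO(1)$ and the coordinates $x_i$ on $S$ extend to $\widehat Y$. The bundle $E$ is generated by sections $y_i$ of $E(-1)$, together with a section $t$ of $E$ when $E=T_{\PP^m}\oplus\cO$, and a section of $E(-2)$ in type III. These all lift to sections of the corresponding twists of $I$. Indeed, $H^1(S,\cO(j))=0$ for all $j$, and the Euler sequence gives $H^1(\Sym^kT_{\PP^m}(j))=0$ for $j\ge-1$.

The lifted sections embed $\widehat Y$ in the completion, along the zero section, of a split vector bundle over $\PP^m$ or $\PP^{m+1}$. If $S=\PP^m$ and $N$ is split, this embedding is an isomorphism and we have type $\mathrm I_1$ or III. Otherwise the image is a smooth hypersurface. For $j\ge0$, monomials in the generators span $H^0(\Sym^kE(j))$, so every section of $\cO(j)$ on $\widehat Y$ is a power series in the lifted sections.

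If $S=Q^m$, the hypersurface therefore has an equation $\sum x_i^2=G$, where $G$ has weight two and positive order in $y$. Every term of $G$ is divisible by some $x_i$. So $G$ can be removed by successively completing the square, and we have type IV.

If $E$ is $T_{\PP^m}$ or $T_{\PP^m}\oplus\cO$, the equation is $\sum x_iy_i=G$, where $G$ has weight zero and order at least two in $y$ and $t$. Write $G=\sum x_iG_i+f(t)$ and replace $y_i$ by $y_i-G_i$. If $t$ is absent, this gives type II. Otherwise the equation becomes $\sum x_iy_i=f(t)$. As $\pi$ is an isomorphism away from $p$, we have $f\ne0$. After a change of coordinate $f=t^k$ with $k\ge2$, which is type $\mathrm I_k$.

\emph{Type V.} Here $\Sym^kE=\bigoplus_{a+a'=k}\Sym^a\cS^\vee(2a')$. By Lemma \ref{lem:bott} and \eqref{eq:CG}, its tensor products with $T_{Q^3}$, $\cS$ and $\cO(-1)$ have no first cohomology. So there is a retraction $\rho\colon\widehat Y\to Q^3$, which we use to pull back bundles. The two projections of $N$, onto $\cS$ and onto $\cO(-2)\subset W\otimes\cO(-1)$, lift to sections
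\[
v\in H^0(\cS\otimes I)\qquad\text{and}\qquad b\in H^0(W\otimes\cO(-1)\otimes I).
\]
Both $\wedge b$ and $v^2$ are sections of $\cT\otimes I^2$.

For $k\ge2$, consider the exact sequence
\[
H^0(W\otimes\Sym^kE(-1))\to H^0(\cT\otimes\Sym^kE)\to H^1(\Sym^kE(-2)).
\]
By Lemma \ref{lem:bott}, the last term has the dimension of $\Sym^{k-2}V^\vee$. We claim that the sections $f(v)v^2$, with $f\in\Sym^{k-2}V^\vee$, map isomorphically onto it. If such a section maps to zero, it is the image of a section of $W\otimes\cO(-1)$ on the total space of $N$. That section vanishes on each complete curve $\ell_v\times\{(v,0)\}$, so $f=0$. This proves the claim.

Correcting $b$ order by order, we can thus arrange that
\[
\wedge b=f(v)\,v^2
\]
for a formal power series $f$ on $V$. Then $(\rho,v,b)$ maps $\widehat Y$ to the smooth formal sixfold $x\wedge z=f(v)v^2$ over the completed total space of $\cS$. It is an isomorphism, because it is so on $Q^3$ and on normal bundles. If $f(0)=0$, the line $\ell_v$ would be contracted for every $v$ with $f(v)=0$, although $\pi$ is an isomorphism away from $p$. So $f$ is a unit, and replacing $b$ by $b/f$ gives the model of Theorem \ref{thm:sporadic}. \qed

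\section{Examples and applications}\label{sec:algebras}

We now attach a noncommutative algebra to each smooth flop in the list. Recall that a vector bundle $T$ on $Y$ is \emph{tilting} if it generates the derived category and $H^i(Y,\mathcal{E}nd\,T)=0$ for $i>0$. In this case $D^b(\coh Y)\cong D^b(\mathrm{mod}\text{-}\End T)$, see \cite[Section 3]{TU}. If tilting bundles on two small resolutions of $X$ are isomorphic away from the exceptional loci, then they have the same endomorphism algebra. In each example $Y$ is affine over $S$, so a generator on $S$ pulls back to a generator on $Y$.

\begin{example}(Types I and II)\label{ex:pagoda}
Here $Y$ is the zero locus of a function on the total space of $\cO_{\PP^m}(-1)^{m+1}\oplus\cO$ or of $\cO_{\PP^m}(-1)^{m+1}$. So $\cO_Y(j)$ has no higher cohomology for $j\ge-m$, and $T=\bigoplus_{j=0}^m\cO(j)$ is tilting. The flop exchanges $x$ and $y$ and takes $T$ to $\bigoplus_{j=0}^m\cO(-j)$, which is also tilting.
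\end{example}

\begin{example}(Type IV with $m=2$)\label{ex:cube}
Here $X$ is the cone over $(\PP^1)^3$. Its class group is generated by the three pullbacks $h_1,h_2,h_3$ of $\cO(1)$, with the relation $h_1+h_2+h_3=0$. By symmetry there are three small resolutions $Y_{ij}$, each isomorphic to the total space of $\cO(-1,-1)^2$. The nef cone of $Y_{ij}$ is spanned by $h_i$ and $h_j$.

Consider the four classes $0,h_1,h_3,h_1+h_3$. On $Y_{13}$ they have bidegrees $(0,0),(1,0),(0,1),(1,1)$, and on $Y_{12}$ they have bidegrees $(0,0),(1,0),(-1,-1),(0,-1)$. Each set generates the derived category of $\PP^1\times\PP^1$. If $(a,b)$ is a difference of two members of either set, then $\cO(a+k,b+k)$ has no higher cohomology for $k\ge0$. So the four classes define a tilting bundle on both resolutions.
\end{example}

\begin{example}(Type V)\label{ex:sporadic}
We use a bundle that is an extension on both sides of the flop, an idea from Segal's treatment of the Abuaf flop \cite{Seg}. Let $\cP$ be the kernel of the map $V\otimes\cO_Y\to\cO_Y$ given by pairing with $v$. This map factors as
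\[
V\otimes\cO\twoheadrightarrow\cS^\vee\xrightarrow{\ v\ }\cO.
\]
The first arrow has kernel $\cS$. The section $v$ of $\cS$ vanishes in codimension two, so the second arrow has kernel $\Lambda^2\cS^\vee=\cO(1)$. Hence $\cP$ is a vector bundle, and there is an exact sequence
\begin{equation}\label{eq:P}
0\to\cS\to\cP\to\cO(1)\to0.
\end{equation}
We claim that
\[
T=\cO(-1)\oplus\cO\oplus\cO(1)\oplus\cP
\]
is tilting. It is a generator, because $\cO(-1),\cS,\cO,\cO(1)$ generate the derived category of $Q^3$ \cite{Kap}.

The direct image of $\cO_Y$ on $Q^3$ has an increasing filtration with pieces $\Sym^a\cS^\vee(2a')$, where $a,a'\ge0$. Let $F$ be a bundle on $Y$ filtered by bundles $\Sym^a\cS^\vee(j)$. By Lemma \ref{lem:bott} and \eqref{eq:CG}:
\begin{enumerate}
\item[(a)] if all the twists satisfy $j\ge-1$, then $H^i(Y,F)=0$ for $i\ge1$;
\item[(b)] if all the twists satisfy $j\ge-2$, then $H^i(Y,F)=0$ for $i\ge2$.
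\end{enumerate}
By \eqref{eq:P}, statement (b) applies to $\mathcal{E}nd\,T$, so only $H^1$ remains.

As $Q^3$ has codimension three, $H^1(Y,F)=H^1(Y^\circ,F)$ for every vector bundle $F$. Statement (a) applies to $\cO(j)$, $\cP(j)$ and $\cP^\vee(j)$ for $j\ge0$. On $Y^\circ$ we have $\iota^*\cO(j)\cong\cO(-j)$, and $\iota^*\cP\cong\cP$ by the definition of $\cP$. So these three bundles have no $H^1$ for any $j\in\mathbb Z$. Finally, $\mathcal{E}nd\,\cP$ is an extension of $\cP\otimes\cS^\vee$ by $\cP(-1)$, and (a) applies to $\cP\otimes\cS^\vee$. This proves the claim.

As $\iota^*T\cong T$ on $Y^\circ$, the algebra $\End_Y(T)$ is derived equivalent to both sides of the flop.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
By Theorem \ref{thm:main} we may take $\pi$ to be one of the models, and we base change to $\Spec R$. Tilting bundles remain tilting under this flat base change. As $\pi$ is small, so is every crepant resolution of $\Spec R$. A projective small modification is determined by any of its ample classes in $\Cl(R)$, and $\Cl(R)=\Pic(S)$ by Lemma \ref{lem:blowup}(2).

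If $S\neq Q^2$, this group is $\mathbb Z$, so the only candidates are $Y$ and its flop. In type III the flop has a quotient singularity $\C^{2m}/\pm1$. In type IV it is singular along $x=0$. So in these cases $Y$ is the only projective crepant resolution. The remaining types are covered by Examples \ref{ex:pagoda} and \ref{ex:sporadic}.

If $S=Q^2$, the nef cones of the three resolutions in Example \ref{ex:cube} cover $\Cl(R)\otimes\mathbb R$. The ample cone of a projective small resolution is open, so there are no others. That example treats each pair, by symmetry.
\end{proof}

\appendix
\section{Cohomology on the quadric threefold}

We record the case of Bott's theorem used above. On $Q^3$ we have $\cS=\cS^\vee(-1)$ and $T_{Q^3}=\Sym^2\cS^\vee$, and the Clebsch--Gordan formula reads
\begin{equation}\label{eq:CG}
\Sym^a\cS^\vee\otimes\Sym^{a'}\cS^\vee=\bigoplus_{i=0}^{\min(a,a')}\Sym^{a+a'-2i}\cS^\vee(i).
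\end{equation}

\begin{lemma}\label{lem:bott}
Let $a\ge0$. If $j\ge-1$, then $\Sym^a\cS^\vee(j)$ has no higher cohomology. If $j=-2$, its only cohomology is $H^1=\Sym^{a-2}V^\vee$, which is zero for $a<2$.
\end{lemma}

\begin{proof}
Consider the universal line, with its maps $u\colon\cU\to\PP(V)$ and $e\colon\cU\to Q^3$. We have $\bR e_*u^*\cO(a)=\Sym^a\cS^\vee$, so we must compute the cohomology of $u^*\cO(a)\otimes e^*\cO(j)$. For $j\ge0$ this is a nef line bundle on a flag variety. For $j=-1$ it is acyclic on the fibres of $u$. For $j=-2$ its direct image under $u$ is $\cO_{\PP(V)}(a-2)[-1]$, because the Pl\"ucker vector of $\ell_v$ is $v^2$.
\end{proof}

\end{document}
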